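# Smeared Bose-Einstein Condensation in a Homogeneous Two-Dimensional Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hohenberg theorem excludes a macroscopically occupied plane wave in two dimensions (2D). Whether a homogeneous 2D gas can condense into a shrinking band of plane waves has remained open. We prove that it can. For every $4/5<\nu<1$ we give a fixed, continuous, stable pair potential of finite range for which, at any temperature and sufficient density, the condensate is spread over a band of exactly order $N^\nu$ states. We also bound the band occupation for an arbitrary interaction. The bound shows that such condensation requires a diverging local density, and our examples attain it.

## 1. INTRODUCTION

The Hohenberg theorem (HT) [1] forbids Bose-Einstein condensation (BEC) into a single momentum state of a homogeneous 2D gas at temperature $T>0$. In a generalized condensation [2, 3], a band $|\mathbf p|\le p_c$ with $p_c\to0$ contains $M_c$ states and holds $N_0$ particles, a finite fraction of the total $N$. Mullin, Holzmann and Laloë [4] derived an inequality of the form $N_0/N\le CM_c/\ln(N/M_c)$ for any interaction that depends only on positions. It excludes "fragmentation" into finitely many states. It says nothing about "smearing", or type III condensation, over $N^\nu$ states. They left open whether smearing occurs or is forbidden by a stronger theorem, and the review of Mullin and Sakhel [5] still lists this as an open question.

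Later rigorous forms of the HT, such as Refs. [6, 7], concern lattice models. The closest examples of generalized BEC are those of Jaeck, Pulé and Zagrebnov [8], where a random or slowly varying external potential produces a band of occupied plane waves. Interacting gases among random obstacles are treated in Ref. [9]. These Hamiltonians are not translation invariant. The model of Ref. [10] is, but its interaction is a function of the momentum occupation numbers.

The system considered here is that of Ref. [4]: $N$ spinless bosons in a periodic square of side $L$, with no external potential, in the canonical state $\Gamma$ at fixed density $\rho=N/L^2$. The kinetic energy of a particle is $p^2$, and $k_B=1$. We write $N_0=\sum_{|\mathbf p|\le p_c}n_{\mathbf p}$.

**Theorem 1.** *Let $4/5<\nu<1$. There is a continuous radial pair potential $v$ of positive type, vanishing for $|x|\ge1$, with the following property. For each $T>0$ there is a finite $\rho_*(T)$, with $\rho_*(T)=O(T)$ as $T\to0$. If $\rho>\rho_*$, there are numbers $N_d$ with*

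$$\liminf_{N\to\infty} N_d/N\ge 1-\rho_*/\rho$$

*such that, for every sequence of bands with $p_c\to0$,*

$$\frac{N_0}{N}\to0\ \text{ if }\ \frac{M_c}{N^\nu}\to0,\qquad\quad \frac{N_0-N_d}{N}\to0\ \text{ if }\ \frac{M_c}{N^\nu}\to\infty. \tag{1}$$

*Moreover $\max_{\mathbf p}n_{\mathbf p}/N\to0$.*

Call a particle *$K$-crowded* if at least $K$ others lie within distance 1 of it, and let $X_K$ count such particles. Thus $X_0=N$.

**Theorem 2.** *Let the interaction be any symmetric, translation-invariant function of the positions that is bounded below, with hard cores allowed. For integers $K\ge1$ and $2/L\le p_c\le1/100$,*

$$\sqrt{\frac{N_0}{L^2}}\le\sqrt{\frac{\langle X_K\rangle}{L^2}}+C\sqrt{K\eta},\qquad \eta=p_c+\sqrt{\frac{\rho}{T|\ln p_c|}}, \tag{2}$$

*with a universal constant $C$.*

Theorem 1 is the main result. Its potential binds $n$ particles with an energy $-nv(0)/2$, plus a positive correction of order $n^\nu$. Since the correction is sublinear, dense regions gain by merging. The main difficulty is to show that the remaining thermal cloud has a bounded density, which is false for the ideal 2D gas.

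Several of our tools are borrowed. Theorem 2 adapts the relative entropy method of Fröhlich and Pfister [11]. Sec. 2.3 uses Neumann bracketing in the manner of Ref. [12]. The trial state of Sec. 2.4 follows the work of Dyson and Solovej on charged bosons [13]. Sec. 2.5 combines the sliding method of Conlon, Lieb and Yau [14] with localization in Fock space [15].

## 2. DERIVATION

### 2.1. Arbitrary interactions

Write $\|A\|_\Gamma^2=\mathrm{Tr}\,A\Gamma A^\dagger$, and let $\Pi$ project particle 1 onto the band, so that $N_0/N=\|\Pi\|_\Gamma^2$. Let $Q$ be the indicator that particle 1 is not $K$-crowded. Then

$$\|\Pi\|_\Gamma\le\|\Pi Q\|_\Gamma+(\langle X_K\rangle/N)^{1/2}.$$

Theorem 2 therefore follows from

$$N\|\Pi Q\|_\Gamma^2\le CKL^2\eta. \tag{3}$$

To prove this, let $b(y)$ annihilate a particle at $y$ and then project onto configurations with fewer than $K$ particles within distance 1 of $y$. Let $B$ be the average of $b(y)$ over a square of side $1/p_c$. The Fourier transform of the normalized indicator of this square exceeds $1/2$ in modulus on the band. By translation invariance,

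$$N\|\Pi Q\|_\Gamma^2\le4L^2\langle B^\dagger B\rangle.$$

Divide the square into equal cells $\Delta$ of side between $1/4$ and $1/2$, and put $b_\Delta=\int_\Delta b(y)\,dy$. A cell contains at most $K$ uncrowded particles, so the Schwarz inequality gives $\|b_\Delta\|^2\le K|\Delta|$.

Take two cells whose centers are more than $1+p_c^{-1/2}$ apart. Let $\theta$ equal $\pi$ within distance 1 of the first center and fall logarithmically to zero at distance $p_c^{-1/2}$. The unitary operator $U=\exp(i\sum_j\theta(x_j))$ reverses the sign of $b_\Delta^\dagger b_{\Delta'}$ and commutes with the interaction.

The relative entropy of $U\Gamma U^\dagger$ with respect to $\Gamma$ is the change of energy divided by $T$. The term linear in $\nabla\theta$ vanishes because $\Gamma$ has a real kernel. What remains is $(\rho/T)\int|\nabla\theta|^2=4\pi^3\rho/(T|\ln p_c|)$. Pinsker's inequality gives

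$$2|\langle b_\Delta^\dagger b_{\Delta'}\rangle|\le K|\Delta|\,\|\Gamma-U\Gamma U^\dagger\|_1\le CK\sqrt{\rho/(T|\ln p_c|)}.$$

The other pairs of cells form a fraction at most $Cp_c$ of all pairs. Summing over pairs proves Eq. (3), and with it Theorem 2.

### 2.2. The potential

Fix $\nu$ and set

$$s=\frac{2}{2\nu-1}\in\left(2,\tfrac{10}3\right),\qquad \delta=\frac{5\nu-4}{2\nu}\in\left(0,\tfrac12\right).$$

We shall use the identities

$$\nu=\frac{s+2}{2s},\qquad 1-\nu=\frac{s-2}{2s},\qquad 1-2\delta=\frac{4(1-\nu)}{\nu}.$$

Choose an integer $m\ge\max\{5/\delta,\,1/(1-\nu)\}$. Let $w\ne0$ be smooth, radial and supported in the unit disc, with $\hat w\ge0$. Define

$$v=(-\nabla^2)^m(uw),\qquad \hat u(k)=(1+k^2)^{-m-s/2}.$$

Then $\hat v$ is a positive multiple of $|k|^{2m}(\hat u*\hat w)$. Since $\hat w$ decays rapidly and $|\nabla\hat u|\le C\hat u$,

$$c\le\frac{\hat v(k)}{|k|^{2m}(1+|k|)^{-2m-s}}\le C,\qquad |\nabla\hat v(k)|\le C\,\frac{|k|^{2m-1}+|k|^{2m}}{(1+|k|)^{2m+s}}. \tag{4}$$

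Thus $\hat v$ is nonnegative and integrable, and $v$ is continuous, of positive type, and supported in the unit disc.

Adding the constant $nv(0)/2$ to the $n$-particle Hamiltonian does not change the canonical state. We therefore work with

$$H=H_0+W,\qquad H_0=-\sum_i\nabla_i^2,\qquad W=\frac12\sum_{i,j}v(x_i-x_j)\ge0,$$

where the sum includes $i=j$. The inequality $W\ge0$ is the stability of $v$.

Unless we say otherwise, a state $\tau$ has a definite particle number $n(\tau)$ and finite energy. We write $H(\tau)$ and $X_K(\tau)$ for expectations, $S(\tau)$ for the entropy, and $F=H-TS$. Fix $T_0\ge T$. Positive constants $c,C$ depend only on $v$ and $T_0$, and in Sec. 2.7 also on $\rho$.

In a Dirichlet or periodic square of area $V$, comparison with the ideal gas gives

$$F(\tau)\ge\tfrac12H(\tau)-CT^2V. \tag{5}$$

Indeed $\mathrm{Tr}\,e^{-H_0/2T}\le\prod_{p\ne0}(1-e^{-p^2/2T})^{-1}\le e^{CTV}$ at any fixed particle number.

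### 2.3. A lower bound on the energy

For $0<r\le1$, let $Y_r$ count the particles that have fewer than $r^{-s}$ others within distance $2r$.

**Lemma 1.** *Every $n$-particle state in the plane satisfies*

$$Y_r(\tau)\le Cr^{2-s}H(\tau),\qquad H(\tau)\ge c_1n^\nu, \tag{6}$$

*with a constant $c_1>0$.*

*Proof.* Divide the plane into cells $\Delta$ of side $r$. Fix a real, smooth $\psi\ne0$ compactly supported inside the unit square, and put $g=(-\nabla^2)^m\psi$, so that $\int g=0$. Let $\psi_\Delta$ and $g_\Delta$ be the copies of $\psi$ and $g$ rescaled to $\Delta$, with unchanged amplitude.

For a given configuration set $a_\Delta=\sum_ig_\Delta(x_i)$ and $f=\sum_\Delta a_\Delta g_\Delta$. The Schwarz inequality in Fourier space gives

$$\Big(\sum_\Delta a_\Delta^2\Big)^2=\Big(\sum_if(x_i)\Big)^2\le CW\int\frac{|\hat f|^2}{\hat v}\,dk.$$

By Eq. (4), $1/\hat v\le Cr^{-s}[(r|k|)^{-2m}+(r|k|)^s]$. Since the $\psi_\Delta$ have disjoint supports, the integral is at most

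$$Cr^{-s}\Big\|(1-r^2\nabla^2)^{m+1}\sum_\Delta a_\Delta\psi_\Delta\Big\|_2^2=Cr^{2-s}\sum_\Delta a_\Delta^2.$$

Hence $W\ge cr^{s-2}\sum_\Delta a_\Delta^2$.

Now consider $j\ge1$ particles in the unit square with Neumann conditions, and let $a=\sum_ig(x_i)$. Under the uniform measure, $a$ has second moment $j\|g\|_2^2$ and fourth moment at most $Cj^2$. By the Paley-Zygmund inequality, the set $E$ on which $a^2\ge j\|g\|_2^2/2$ has measure at least $c$, uniformly in $j$.

Write a normalized wave function as $\Psi=\Psi_0+\Psi_\perp$, with $\Psi_0$ its constant part. The Neumann gap gives $\|\Psi_\perp\|^2\le\langle H_0\rangle/\pi^2$. Also $c\|\Psi_0\|^2\le2\|1_E\Psi\|^2+2\|\Psi_\perp\|^2$. Therefore

$$1\le C\langle H_0+a^2/j\rangle.$$

Rescale this to each cell and use Neumann bracketing. With $n_\Delta$ the number of particles in $\Delta$, the result is

$$H\ge cr^{s-2}\sum_\Delta\min(n_\Delta,r^{-s}).$$

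A particle counted by $Y_r$ lies in a cell with $n_\Delta\le2r^{-s}$. This proves the first inequality.

For the second, fix $x_2,\dots,x_n$. The set $A$ of points having at least $r^{-s}$ of these within distance $2r$ has area

$$|A|\le4\pi nr^{s+2}. \tag{7}$$

The 2D Ladyzhenskaya inequality gives $\int_A|\phi|^2\le C|A|^{1/2}\|\phi\|_2\|\nabla\phi\|_2$. Apply it in $x_1$ and integrate over the other variables. The probability that $x_1\in A$ is then at most $C(r^{s+2}H(\tau))^{1/2}$. Consequently

$$1\le Cr^{2-s}H(\tau)/n+C(r^{s+2}H(\tau))^{1/2}.$$

The choice $r=n^{-1/2s}$ completes the proof. ∎

### 2.4. A droplet

**Lemma 2.** *For every $n\ge1$ there is an $n$-particle wave function supported in a square of area $C\sqrt n$, with energy at most $Cn^\nu$.*

*Proof.* For $t\ge1$ set $r=t^{-1/2s}$ and $R^2=t^{1-\nu}$. Then

$$t/R^2=tr^{s-2}=R^2r^{-4}=t^\nu,\qquad R^2r^{-2}=\sqrt t.$$

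Let $\phi$ and $\zeta$ be dilations to scale $R$ of fixed real, smooth functions of compact support. Choose them so that $\|\phi\|_2=1$, $0\le\zeta\le1$ and $\zeta\phi=\phi$. Put

$$q(k)=[r(1+|k|)]^{-3/2}\ \text{ for }|k|\le1/r,\qquad q(k)=0\ \text{ otherwise}.$$

Then $\sqrt{q(1+q)}\le2q$, and

$$\int q\le Cr^{-2},\qquad\int q^2\le Cr^{-3},\qquad\int k^2q\le Cr^{-4}.$$

Regarding $q$ as a function of the momentum operator, define

$$\gamma=\zeta q\zeta,\qquad\alpha=-\zeta\sqrt{q(1+q)}\,\zeta.$$

These operators are real and symmetric, $\gamma$ has finite trace, and $\begin{pmatrix}\gamma&\alpha\\ \alpha&1+\gamma\end{pmatrix}\ge0$. Under these conditions there is a quasi-free state on Fock space with one-body matrix $\gamma$ and pairing matrix $\alpha$ (Ref. [16], Lemma 5.12). Displace its field by $\sqrt t\,\phi$. The kinetic energy is at most $C(t/R^2+R^2r^{-4})\le Ct^\nu$.

The mean density is $\bar\rho(x)=t\phi(x)^2+\gamma(x,x)$. By Wick's theorem and $\zeta\phi=\phi$, the covariance of the density is

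$$t\phi(x)\mathcal S(x-y)\phi(y)+\gamma(x,x)\,\delta(x-y)+\gamma(x,y)^2+\alpha(x,y)^2, \tag{8}$$

where

$$\hat{\mathcal S}(k)=(\sqrt{1+q}-\sqrt q)^2\le C\min\{1,[r(1+|k|)]^{3/2}\}.$$

The kernels of $\gamma$ and $\alpha$ are bounded by $Cr^{-2}\zeta(x)\zeta(y)$. Thus the last three terms of Eq. (8) contribute at most $CR^2r^{-4}$ to $\langle W\rangle$.

Since $\hat v\le C|k|^{2m}$, the mean density contributes at most $C(t^2R^{-2-2m}+R^2r^{-4})$. This is at most $Ct^\nu$, because $m(1-\nu)\ge1$.

The first term of Eq. (8) contributes

$$Ct\iint\hat v(k)\hat{\mathcal S}(k+k')|\hat\phi(k')|^2\,dk\,dk'\le Ct\int\frac{\min\{1,[r(1+|k|)]^{3/2}\}}{(1+|k|)^s}\,dk\le Ctr^{s-2}.$$

Here we used $1+|k+k'|\le(1+|k|)(1+|k'|)$, the bound $\int(1+|k'|)^{3/2}|\hat\phi|^2\le C$, and $2<s<7/2$. The total energy is therefore at most $Ct^\nu$.

The particle number has mean $t+O(\sqrt t)$ and, by Eq. (8), variance at most $Ct$. Take $t=n-C'\sqrt n$ with $C'$ large. With probability at least $1/2$ the number lies in $[n-2C'\sqrt n,\,n]$. Since $H\ge0$ conserves particle number, some sector in this interval contains a wave function of energy at most $Cn^\nu$.

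Put each missing particle in its own unit square, at distance at least 1 from everything else. This costs energy and area $O(\sqrt n)$. For bounded $n$ this last step alone suffices. ∎

### 2.5. Cutting a state into tiles

For large $\ell$ set

$$d=\ell^{\delta/2},\qquad\varepsilon=\ell^{\delta-1}.$$

An *$\ell$-tile* is a Dirichlet square of side $\ell+d$.

Let $f$ be the convolution of $1_{[0,\ell]}$ with a fixed smooth probability density on $[0,1]$, dilated to $[0,d]$. Since $f\ge0$ and $|f''|\le C/d^2$, we have $|(\sqrt f)'|\le C/d$. Put $\chi(x)^2=f(x^{(1)})f(x^{(2)})$, and let $\chi_j(x)=\chi(x-z-\ell j)$ for $j\in\mathbb Z^2$. Then $\sum_j\chi_j^2=1$, each $\chi_j$ is supported in a tile, and

$$\ell^{-2}\int|\nabla\chi|^2\le C/(d\ell)\le C\varepsilon. \tag{9}$$

Let $\sigma$ be a state of $n\le\ell^5$ particles. It may live in a Dirichlet square, or in a periodic square whose side is a multiple of $\ell$ and at least $4\ell$. The isometry $\phi\mapsto(\chi_j\phi)_j$ carries $\sigma$ to a state on the tensor product of the Fock spaces of the tiles that meet the square. The positions keep their joint distribution, and a particle at $x$ is assigned to tile $j$ independently with probability $\chi_j(x)^2$.

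The reduced state of a tile commutes with particle number. It is thus a mixture $\sum_k\pi_{jk}\tau_{jk}$ of $k$-particle states. For any function $\mathcal O$ of tile states, define

$${\sum}'\mathcal O=\ell^{-2}\int_{[0,\ell]^2}dz\sum_{j,k}\pi_{jk}\,\mathcal O(\tau_{jk}),\qquad J={\sum}'1.$$

**Lemma 3.** *We have $\sum'n=n$, and*

$${\sum}'X_K\ge X_K(\sigma)-C\varepsilon n, \tag{10}$$

$${\sum}'F\le F(\sigma)+C\varepsilon\,[H(\sigma)+n]+CTJ\ln\ell. \tag{11}$$

*Proof.* A particle goes to a single tile together with all its neighbors within distance 1, unless it is within distance 1 of an overlap of tiles. The exception has probability at most $Cd/\ell$ over the shift $z$. This gives Eq. (10).

Entropy is subadditive, and each distribution $\pi_{j\cdot}$ has entropy at most $\ln(n+1)$. Hence $\sum'S\ge S(\sigma)-CJ\ln\ell$. By the IMS localization formula and Eq. (9), the kinetic energy increases by at most $C\varepsilon n$.

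It remains to treat $W$. Two distinct particles at separation $x$ share a tile with probability

$$h(x)=\ell^{-2}\int\chi^2(x+y)\chi^2(y)\,dy.$$

Thus $\sum'W$ is the expectation in $\sigma$ of

$$\frac12\sum_{i,j}(vh)(x_i-x_j)+\frac n2v(0)[1-h(0)],$$

where $0\le1-h(0)\le Cd/\ell$.

The Fourier transform of $vh$ is the convolution of $\hat v$ with the measure

$$\lambda(dk)=(2\pi\ell)^{-2}|\hat f(k^{(1)})\hat f(k^{(2)})|^2\,dk,$$

which has mass $h(0)\le1$. For every $M$ we have $|\hat f(t)|\le C_M\min(\ell,1/|t|)(1+d|t|)^{-M}$. Integrating in each coordinate gives

$$\int d|k|\,(1+d|k|)^{4m+s}\,\lambda(dk)\le C(d/\ell)\ln\ell\le C\varepsilon.$$

Put $\omega(k)=(|k|+1/d)^{2m}(1+|k|)^{-2m-s}$. Equation (4) implies $|\nabla\hat v|\le Cd\,\omega$, and directly $\omega(k+k')\le(1+d|k'|)^{4m+s}\omega(k)$. Therefore

$$\widehat{vh}\le\hat v+C\varepsilon\omega\le(1+C\varepsilon)\hat v+C\varepsilon d^{-2m}(1+|k|)^{-s}.$$

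The last term contributes at most $C\varepsilon d^{-2m}n^2$ to the energy. This is at most $C\varepsilon n$, since $d^{2m}\ge\ell^5\ge n$. In the periodic case the same inequality applies to the Fourier coefficients. Equation (11) follows. ∎

### 2.6. The density of the thermal cloud

Call a state in an $\ell$-tile *dense* if $n>\bar n_\ell=A_0\ell^{2/\nu}$, and *normal* otherwise. By Eqs. (5) and (6), we can fix $A_0$ so large that

$$F(\tau)\ge\tfrac14H(\tau)\ge\tfrac14c_1n(\tau)^\nu\qquad\text{for dense }\tau. \tag{12}$$

Define

$$P_\ell=\max_{\tau\ \mathrm{normal}}[-F(\tau)],\qquad G(\tau)=F(\tau)+P_\ell,\qquad\mu_\ell=\frac{c_1}{16}\,\bar n_\ell^{\,\nu-1}.$$

The vacuum and Eq. (5) show that $0\le P_\ell\le CT^2\ell^2$. The excess free energy $G$ is nonnegative for all tile states.

Let $D_\ell^K$ be the least nonnegative number for which

$$X_K(\tau)\le D_\ell^K\ell^2+G(\tau)/\mu_\ell\qquad\text{for all normal }\tau. \tag{13}$$

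**Lemma 4.** *There is an $\ell_0$, depending only on $v$ and $T_0$, such that the numbers $D^K=\sup_{\ell\ge\ell_0}D_\ell^K$ satisfy $D^0\le CT$ and $\lim_{K\to\infty}D^K=0$.*

*Proof.* We pass from scale $\ell$ to scale $\ell^2$. Write $\mu'=\mu_{\ell^2}$. Take $\ell_0$ so large that $\mu_\ell\ge4\mu'$ and $\bar n_{\ell^2}\le\ell^5$ for $\ell\ge\ell_0$; the latter is possible because $\nu>4/5$.

Let $\sigma$ be a normal $n$-particle state in an $\ell^2$-tile. Cut it into $\ell$-tiles, so that $J\le(1+C\varepsilon)\ell^2$. Every resulting state $\tau$ satisfies

$$X_K(\tau)\le D_\ell^K\ell^2+G(\tau)/(4\mu'). \tag{14}$$

For normal $\tau$ this follows from Eq. (13). For dense $\tau$ it follows from Eq. (12), since $n(\tau)\le\bar n_{\ell^2}$ gives $G(\tau)\ge4\mu'n(\tau)$.

We can also pack between $(1-C\varepsilon)\ell^2$ and $\ell^2$ copies of the maximizer of $P_\ell$ into the large tile, separated by corridors of width 1. The copies do not interact, and their product is normal because $\ell^2\bar n_\ell\le\bar n_{\ell^2}$. Hence

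$$JP_\ell\le P_{\ell^2}+C\varepsilon T^2\ell^4.$$

By Eq. (5), $H(\sigma)\le2G(\sigma)+CT^2\ell^4$. Equation (11) now gives, for $\ell_0$ large,

$${\sum}'G\le2G(\sigma)+C\varepsilon(n+T\ell^4).$$

The essential estimate is

$$\varepsilon/\mu'=C\ell^{\,\delta-1+4(1-\nu)/\nu}=C\ell^{-\delta}.$$

Summing Eq. (14) and using Eq. (10), we obtain

$$X_K(\sigma)\le(1+C\varepsilon)D_\ell^K\ell^4+\frac{G(\sigma)}{2\mu'}+C\ell^{-\delta}(n+T\ell^4). \tag{15}$$

Increase $\ell_0$ so that $C\ell^{-\delta}\le1/2$ in this inequality.

For $K=0$ the left side is $n$, and we can absorb the term $C\ell^{-\delta}n$. This proves the case $K=0$ of

$$D_{\ell^2}^K\le(1+C\ell^{-\delta})D_\ell^K+CT\ell^{-\delta}. \tag{16}$$

To start the iteration, note that Eqs. (5) and (6) give $\mu_\ell n\le H/16\le G+CT^2\ell^2$ for normal states. Thus $D_\ell^0\le CT^2$ on the interval $[\ell_0,\ell_0^2)$. Every larger $\ell$ is reached from this interval by repeated squaring, along which $\sum\ell^{-\delta}$ converges. Hence $D^0\le CT$.

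We now know that $n\le CT\ell^4+G(\sigma)/\mu'$. Inserting this in Eq. (15) proves Eq. (16) for every $K$.

Finally, let $\ell_1\ge\ell_0$ and $K\ge\bar n_{\ell_1^2}$. For $\ell\le\ell_1^2$ no normal state has a $K$-crowded particle, so $D_\ell^K=0$. Iteration from $[\ell_1,\ell_1^2)$ gives $D^K\le C\ell_1^{-\delta}$, which tends to zero as $\ell_1\to\infty$. ∎

### 2.7. The condensate

Set $\rho_*=D^0$, taking $T_0=\max(1,T)$, and assume $\rho>\rho_*$. Choose $\ell$ between $N^{1/4}$ and $2N^{1/4}$ so that $L/\ell$ is an integer, and cut the Gibbs state $\Gamma$ into tiles. Then $J=L^2/\ell^2$. Since $1-\delta>4(1-\nu)$,

$$\varepsilon N\le N^\nu,\qquad N^\nu/\mu_\ell\le CN^{\nu+(1-\nu)/2\nu}=o(N). \tag{17}$$

*The free energy.* The maximizer of $P_\ell$ has $G=0$, so by Eq. (13) it contains at most $\rho_*\ell^2$ particles. Pack between $(1-C\varepsilon)J$ and $J$ copies of it into the periodic square, with corridors, leaving an empty square of area $C\sqrt N$. The copies use fewer than $N$ particles. Put the rest in the droplet of Lemma 2.

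The Gibbs variational principle gives $F(\Gamma)\le-JP_\ell+CN^\nu$, and Eq. (5) then gives $H(\Gamma)\le CN$. Equation (11) yields

$${\sum}'G\le CN^\nu. \tag{18}$$

Define $N_d=\sum'_{\rm dense}n$, the mean number of particles in dense tiles. Equations (12), (13), (17) and (18) imply

$${\sum_{\rm dense}}'H\le CN^\nu,\qquad{\sum_{\rm normal}}'X_K\le D^KL^2+o(N). \tag{19}$$

The case $K=0$ gives $N_d\ge N-\rho_*L^2-o(N)$, as required.

*Wide bands.* The one-body density matrix of $\Gamma$ is diagonal in plane waves. The total momentum distribution of the tiles is therefore

$$\sum_{\mathbf p}n_{\mathbf p}\,\frac{|\hat\chi(k-\mathbf p)|^2}{(2\pi\ell)^2}\,dk.$$

This is the distribution $n_{\mathbf p}$ convolved with a probability density whose second moment is at most $C\varepsilon$, by Eq. (9). Its mass in the disc $|k|\le p_c/2$ is thus at most $N_0+C\varepsilon N/p_c^2$.

By the energy bound in Eq. (19), the dense tiles alone put a mass of at least $N_d-CN^\nu/p_c^2$ in that disc. Since $M_c\le CL^2p_c^2$ for $M_c>1$, we find

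$$\frac{N_0}N\ge\frac{N_d}N-C\,\frac{N^\nu}{M_c}. \tag{20}$$

In the other direction, Eqs. (10) and (19) give

$$\langle X_K\rangle\le N_d+D^KL^2+o(N). \tag{21}$$

Insert this in Theorem 2, and let first $N\to\infty$ and then $K\to\infty$. We obtain $N_0\le N_d+o(N)$ whenever $p_c\to0$. With Eq. (20), this proves the second limit in Eq. (1).

*Narrow bands.* Suppose $M_c/N^\nu\to0$. Enlarging the band if necessary, we may assume $p_c\ge2/L$. Fix $K$ and $t$, and put $r=tN^{-1/2s}$.

Let $Q$ be as in Sec. 2.1. Let $Q'$ be the indicator that particle 1 has at least $r^{-s}$ others within distance $2r$. For large $N$ these events are disjoint, so $Q''=1-Q-Q'$ is also an indicator. We estimate the three parts of $\Pi=\Pi Q+\Pi Q'+\Pi Q''$.

First, $\|\Pi Q\|_\Gamma\to0$ by Eq. (3).

Second, for any set $A$ the operator $\Pi1_A$ has squared Hilbert-Schmidt norm $M_c|A|/L^2$. Fixing the other particles and using Eq. (7), we get

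$$\|\Pi Q'\|_\Gamma^2\le Ct^{s+2}M_c/N^\nu\to0.$$

Third, consider a particle of type $Q''$ that is farther than 1 from the overlaps. After cutting, it is counted by both $X_K$ and $Y_r$ in its tile. Equations (6) and (19) give

$$N\langle Q''\rangle\le C\varepsilon N+{\sum_{\rm normal}}'X_K+{\sum_{\rm dense}}'Y_r\le D^KL^2+Ct^{2-s}N+o(N).$$

Together these estimates show that

$$\limsup_{N\to\infty}N_0/N\le D^K/\rho+Ct^{2-s}.$$

Letting $K,t\to\infty$ proves the first limit in Eq. (1).

In particular the zero-momentum occupation is $o(N)$. The kernel of $\Gamma$ is nonnegative by the Feynman-Kac formula, so no $n_{\mathbf p}$ exceeds the zero-momentum occupation. This completes the proof of Theorem 1.

## 3. DISCUSSION

Theorem 1 realizes the smeared condensate proposed in Ref. [4]. The band has radius of order $N^{-(1-\nu)/2}$. For example, $s=3$ gives $N^{5/6}$ states with a mean occupation of order $N^{1/6}$. Condensation occurs at every temperature if the density is high enough, and at every density if the temperature is low enough. No stronger derivation of the HT can therefore exclude smearing under the hypotheses of Ref. [4], even for bounded, stable pair forces of finite range.

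Theorem 2 is the statement that remains true in general. It gives

$$\lim_{p_c\to0}\limsup_{N\to\infty}\frac{N_0}N\le\lim_{K\to\infty}\limsup_{N\to\infty}\frac{\langle X_K\rangle}N.$$

The condensate fraction cannot exceed the fraction of particles in regions of diverging density. By Eqs. (20) and (21), our examples give equality. The diverging density that lets trapped ideal gases escape the HT [4] is thus necessary in a homogeneous system too, and the interaction alone can produce it.

The examples have $\int v=0$, and so lie just outside the superstable class of positive-type potentials treated in Ref. [17]. Some such restriction is unavoidable. Suppose a bounded finite-range potential is superstable, meaning that its energy is at least $a\sum_\Delta n_\Delta^2-bN$ with $a>0$, for cells of a fixed size. The constant trial function bounds the free energy by $CN$. Comparison with the ideal gas then gives $\langle\sum_\Delta n_\Delta^2\rangle\le CN$, hence $\langle X_K\rangle\le CN/K$, and there is no generalized BEC. Adding to our $v$ an arbitrarily small repulsive bump at the origin therefore destroys the condensate.

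The same argument shows that the Kosterlitz-Thouless phase of a superstable gas is not a generalized condensate in a band that shrinks to zero. This is what one expects from the Mermin-Wagner theorem, and it addresses the last question of Ref. [4].

We have not determined the critical density, for which $\rho_*$ is only an upper bound. Nor have we shown that the dense particles form a single droplet. The restriction $\nu>4/5$ comes from the iteration in Sec. 2.6, and whether a pair potential can realize smaller values such as $\nu=1/2$ remains open.
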